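\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs,paralist}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{redrule}{Reduction Rule}
\newtheorem{definition}{Definition}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\hH}{\widehat H}
\newcommand{\To}{\Rightarrow}

\begin{document}
\title{\bf A $1.5k$-Vertex Kernel for Maximum Internal Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The maximum internal spanning tree problem asks whether a graph has a spanning tree with at least $k$ internal vertices. Since 2014, its smallest known kernel has had $2k$ vertices. We give a kernel with fewer than $1.5k$ vertices, which is moreover a subgraph of the input. The algorithm performs a local search on partitions of the graph into paths, and it ends with either a reducible structure or a tree in which two thirds of the vertices are internal. We also show that, unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, the constant $1.5$ is optimal for kernels that return a subgraph, and no kernel that returns a minor has a constant below $4/3$.
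\end{abstract}

\section{Introduction}
A spanning tree of a connected graph is easy to find, but most requirements on its shape make the task hard. One such requirement is that it have few leaves. In the \emph{maximum internal spanning tree} problem, we are given a connected graph $G$ and an integer $k$, and we ask whether some spanning tree of $G$ has at least $k$ \emph{internal} vertices, i.e., vertices of degree two or more. The case $k=|V(G)|-2$ is the Hamiltonian path problem. With $k$ as the parameter, the problem is called \emph{$k$-internal spanning tree}. A \emph{kernelization algorithm} for it runs in polynomial time and either decides $(G,k)$ or returns an equivalent instance $(G',k')$, the \emph{kernel}, with $k'\le k$ and with $|V(G')|$ bounded in terms of $k$.

The first kernels, with $O(k^3)$ and $O(k^2)$ vertices, are due to Prieto and Sloper~\cite{ps03,ps05}. Fomin et al.~\cite{fgst} used hypertrees to reach $3k$ vertices. Li, Wang, Chen, and Cao~\cite{lwcc} combined the same reduction rule with a local search on spanning trees and obtained $2k$. This is still quoted as the best bound in 2026~\cite{gms}; see Table~\ref{tab}. We lower it to $1.5k$.

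\begin{theorem}\label{thm:kernel}
  The $k$-internal spanning tree problem has a kernel with fewer than $3k/2$ vertices. The kernel is a subgraph of the input graph.
\end{theorem}

\begin{table}[h]
  \caption{Kernels for $k$-internal spanning tree.}\label{tab}
  \medskip\centering
  \begin{tabular}{l r}
    \toprule
    Number of vertices & Reference\\
    \midrule
    $O(k^3)$, $O(k^2)$ & Prieto and Sloper~\cite{ps03,ps05}\\
    $3k$ & Fomin et al.~\cite{fgst}\\
    $2k$ & Li et al.~\cite{lwcc}\\
    $1.5k$ & This paper\\
    \bottomrule
  \end{tabular}
\end{table}

As in \cite{lwcc}, the kernel comes from a stronger statement in which $k$ does not appear. Write $\opt(G)$ for the largest number of internal vertices in a spanning tree of $G$.

\begin{theorem}\label{thm:main}
  Given a connected graph $G$, we can compute in polynomial time either $\opt(G)$, or a connected subgraph $G'$ of $G$ with $\opt(G')\ge\frac23|V(G')|$ together with the number $\opt(G)-\opt(G')$.
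\end{theorem}

A path on at least three vertices that hangs from one of its ends has two thirds of its vertices internal. We would therefore like to partition the graph into such paths and hang them on each other. There are two obstacles. First, the partition may not exist. We show that then either a reduction applies, or the uncovered vertices lie in odd cyclic structures that have enough internal vertices to pay for them. Second, a small family of paths may be able to hang only on one another, so that one of them keeps both of its leaves. We show that such a family can be rearranged or reduced.

Several ingredients have precedents. Our main reduction rule extends that of \cite{fgst} from independent sets to components of order at most two. Partitions into paths on at least three vertices were characterized by Kaneko~\cite{kaneko} (see also \cite{kkk}), and our odd structures are a variant of his suns and of the blossoms of Edmonds~\cite{edmonds}. Our rearrangements generalize P\'osa rotations~\cite{posa}. Hanging paths from their ends is also the basis of the approximation algorithms of \cite{lz,chw}. Their ratios, $3/4$ and $13/17$, compare a tree with the optimum, whereas a kernel needs a comparison with the number of vertices.

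The constant $3/2$ cannot be improved by further rules that delete vertices and edges. Allowing contractions as well does not give $(1+\varepsilon)k$ vertices for small $\varepsilon$.

\begin{theorem}\label{thm:lower}
  Let $\varepsilon>0$. Unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, the $k$-internal spanning tree problem has
  \begin{enumerate}[(1)]
  \item no kernel with $(3/2-\varepsilon)k$ vertices that is always a subgraph of the input, and
  \item no kernel with $(4/3-\varepsilon)k$ vertices that is always a minor of the input.
  \end{enumerate}
\end{theorem}

Thus the best constant for subgraph kernels is exactly $3/2$. We do not determine it for minor kernels, where it lies between $4/3$ and $3/2$, and Theorem~\ref{thm:lower} says nothing about kernels that build an unrelated graph.

Running the $O^*(2^n)$-time polynomial-space algorithm of Nederlof~\cite{nederlof} on the kernel gives the following, where $O^*$ hides polynomial factors.

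\begin{theorem}
  The $k$-internal spanning tree problem can be solved deterministically in time $O^*(2^{1.5k})=O^*(2.83^k)$ and polynomial space.
\end{theorem}

The best earlier deterministic polynomial-space bound we know of is $O^*(3.86^k)$~\cite{grwz}, which also holds for the directed problem. With randomization, $O^*(2^k)$ is known~\cite{bkk}.

\section{The reduction rules}
Graphs are finite and simple. We write $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$, and $|P|$ for the number of vertices of a subgraph $P$.

We work with \emph{marked graphs} $H$, which need not be connected and in which some vertices are marked. A vertex is \emph{internal} in a spanning forest of $H$ if it is marked or has degree at least two, and $\opt(H)$ is the largest number of internal vertices in a spanning forest. Adding an edge to a forest never destroys an internal vertex, so this agrees with the earlier definition for connected graphs without marks.

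Let $\hH$ be obtained from $H$ by giving every marked vertex a new neighbor of degree one, called its \emph{pendant}. If $H$ has no isolated vertex, then $\opt(H)$ equals the optimum of $\hH$ with the marks ignored. The word ``unmarked'' never refers to a pendant.

A rule is \emph{safe} if it lowers $\opt$ by an amount that can be computed in polynomial time. Each rule is used only when the earlier ones do not apply, except that Rules~\ref{r:main} and~\ref{r:five} are applied as and when we find them.

\begin{redrule}\label{r:small}
  Delete an edge between two marked vertices, or a component with at most seven vertices.
\end{redrule}
\begin{redrule}\label{r:cut}
  If a set $C$ of at most six vertices has $N(C)=\{v\}$, then delete $C$ and mark $v$.
\end{redrule}

Rule~\ref{r:small} is clearly safe. In Rule~\ref{r:cut}, the vertex $v$ has neighbors both inside and outside $C$, so it is internal in every maximal forest. The two sides are then optimized independently, the small one by brute force.

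For the rest of this section and in the next, neither rule applies to $H$. In particular, the pendants are the only vertices of degree one in $\hH$.

\begin{definition}
  A \emph{live piece} is an unmarked vertex or a pair of adjacent unmarked vertices. A \emph{dead piece} is a marked vertex together with its pendant. A \emph{piece} is a live piece, a dead piece, or a pendant alone. A family $\cA$ of pieces is \emph{scattered} if its members are pairwise disjoint and nonadjacent. Their neighbors are the \emph{hubs} of $\cA$.
\end{definition}

A live piece $A$ \emph{links} two distinct hubs if they are the ends of a path whose interior is $A$. By Rules~\ref{r:small} and~\ref{r:cut}, $|N(A)|\ge2$ and each vertex of $A$ has a neighbor in $N(A)$. Hence the pairs linked by $A$ form a connected graph on $N(A)$. The \emph{groups} of $\cA$ are the components of the graph on the hubs formed by all linked pairs. A \emph{linkage} consists of some live pieces of $\cA$ and one linked pair for each, such that these pairs are distinct and form a forest. It is \emph{full} if the forest has a spanning tree of every group.

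\begin{redrule}\label{r:main}
  Let $\cA$ be a nonempty scattered family that satisfies one of the following.
  \begin{enumerate}[(a)]
  \item There is a full linkage, the hubs $z$ have distinct adjacent pieces $A_z\in\cA$ outside it, and every nonempty set $Z'$ of hubs is adjacent to more than $|Z'|$ pieces of $\cA$.
  \item There is only one group, it has at least two hubs, there is a full linkage, and the unmarked hubs $z$ lying in only one of its pairs have distinct adjacent pieces $A_z\in\cA$ outside it.
  \item $\cA$ consists of two unmarked vertices of degree two with the same two neighbors, which are not both marked.
  \end{enumerate}
  Delete the pieces of $\cA$, and merge each group into a single marked vertex.
\end{redrule}

\begin{redrule}\label{r:five}
  Let $Z$ be a set of marked vertices, and let $X$ be an independent set of $|Z|-2$ unmarked vertices with $N(X)\subseteq Z$, all used by one linkage. Let $C=c_1c_2c_3c_4$ be a path of unmarked vertices with $N(C)\subseteq Z$, where $c_1$ and $c_4$ have degree two and a common neighbor $y\in Z$. Delete $C$.
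\end{redrule}

\begin{lemma}\label{lem:safe}
  If $\cA$ has hub set $Z$ and $g$ groups, then Rule~\ref{r:main} lowers $\opt$ by
  \[
  \Delta=\sum_{A\in\cA}(|A|-1)+2(|Z|-g).
  \]
  Rule~\ref{r:five} lowers $\opt$ by $3$.
\end{lemma}
\begin{proof}
  Let $H'$ be the result of Rule~\ref{r:main}. Take an optimal forest $F$ of $H$, and let $F_0$ be $F$ without the pieces. Suppose that $j$ live pieces have all their vertices internal in $F$. The pieces then contain at most $\sum(|A|-1)+j$ internal vertices. Through each of these $j$ pieces, $F$ connects a pair of hubs of the same group, and these $j$ pairs form a forest together with $F_0$. Extend the pairs to spanning trees of the groups, adding $|Z|-g-j$ pairs one at a time. Whenever a cycle appears, it contains an edge of $F_0$ incident to $Z$. We delete that edge, which destroys at most one internal vertex outside $Z$. What remains of $F_0$ is a forest of $H'$, so $\opt(H')\ge\opt(H)-\Delta$.

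  Conversely, take a maximal optimal forest of $H'$, regard its edges as edges of $H$, and add the paths of a full linkage. Hang every other piece from a hub by one edge, with $A_z$ hanging from $z$. We get a forest, and it has $\opt(H')+\Delta$ internal vertices provided that all hubs are internal. In case (b) they are. In case (c), the merged vertex is not isolated, so one hub has an edge that comes from $H'$; we hang the unused piece from the other hub. In case (a), let $Z'$ be the set of hubs that are not internal. The component of each $z\in Z'$ consists of $z$ and $A_z$. If $Z'\neq\emptyset$, then some $z\in Z'$ has an edge to a piece outside $\{A_{z'}:z'\in Z'\}$. Adding this edge creates no cycle, makes $z$ internal, and leaves the components of $Z'\setminus\{z\}$ unchanged. We repeat this until $Z'$ is empty.

  For Rule~\ref{r:five}, hanging the path $C$ from $y$ shows $\opt(H)\ge\opt(H-C)+3$. Let $F$ be an optimal forest of $H$. If at most three vertices of $C$ are internal, then $F-C$ gives the reverse inequality. Otherwise $F$ contains $yc_1c_2$ and $yc_4c_3$, hence not $c_2c_3$, and so both paths continue into $Z$. Let $p$ be the number of components of $F-C-X$ that meet $Z$. As $F$ is acyclic, at most $p-3$ vertices of $X$ are internal in $F$. The linkage is a forest on $Z$ with two components, so at least $p-2$ of its paths can be added to $F-C-X$ without creating a cycle. The result has at least $\opt(H)-4+1$ internal vertices.
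\end{proof}

When there is a single group, the proof for cases (b) and (c) does not need Rules~\ref{r:small} and~\ref{r:cut} to be exhausted, as long as the merged vertex is not isolated. We use this in Sections~\ref{sec:kernel} and~\ref{sec:lower}.

To find applications of Rule~\ref{r:main}, we need two classical theorems, both of which come with polynomial-time algorithms~\cite{schrijver}.
\begin{itemize}
\item \emph{Rado's theorem.} Let each $A\in\cA$ be assigned a set $E_A$ of elements of a matroid with rank function $\rho$. The subfamilies that have an independent system of distinct representatives form a matroid, in which $\cC$ has rank $\min_{\cB\subseteq\cC}\bigl(|\cC\setminus\cB|+\rho(\bigcup_{A\in\cB}E_A)\bigr)$.
\item \emph{Matroid union.} For matroids $M_1,M_2$ on the same ground set with rank functions $r_1,r_2$, the unions of an independent set of $M_1$ and one of $M_2$ form a matroid. A set is independent in it if and only if all its subsets $\cB$ satisfy $|\cB|\le r_1(\cB)+r_2(\cB)$.
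\end{itemize}

\begin{lemma}\label{lem:count}
  Let $\cA$ be a scattered family whose hubs lie in a set $Z$. In each of the following cases we can find an application of Rule~\ref{r:main} in polynomial time.
  \begin{enumerate}[(1)]
  \item $|\cA|>|Z|+|Z_1|$, where $Z_1$ contains all neighbors of the live pieces of $\cA$.
  \item $|\cA|\ge2|Z|-1$ and $\cA$ contains a live piece.
  \item $|\cA|\ge2|Z|-2$, all pieces of $\cA$ are single vertices, and some unmarked hub $z$ is adjacent to two of them.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We may assume that $Z$ is the set of hubs. Apply Rado's theorem twice. For $M_1$, let $E_A$ be the pairs linked by $A$ (none if $A$ is not live), in the graphic matroid. For $M_2$, let $E_A=N(A)$, in the free matroid. Let $M$ be the union of $M_1$ and $M_2$.

  Consider a circuit $\cC$ of $M$, with hub set $Z_\cC$ and $g$ groups. We have $|\cC|>r_1(\cC)+r_2(\cC)$, while $\cC-A$ is independent for every $A\in\cC$. So $\cC-A$ is the disjoint union of an $M_1$-basis and an $M_2$-basis of $\cC$. Removing one piece therefore lowers neither rank, and the minimum in Rado's formula is attained at $\cB=\cC$. Thus
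  \begin{equation}\label{eq:circuit}
    r_1(\cC)=|Z_\cC|-g,\qquad r_2(\cC)=|Z_\cC|,\qquad |\cC|=2|Z_\cC|-g+1 .
  \end{equation}
  The two bases give a full linkage and the pieces $A_z$. Choosing $A$ adjacent to a given set $Z'$ of hubs shows that $Z'$ is adjacent to more than $|Z'|$ pieces. Hence $\cC$ satisfies (a), and we may assume that $\cA$ is independent.

  This already settles (1), where $|\cA|>r_1(\cA)+r_2(\cA)$. In (2), we have $|Z|\ge2$, and $\cA$ must split into a linkage of $|Z|-1$ pieces and $|Z|$ pieces matched to the hubs. So (b) holds.

  For (3), add an artificial piece $p$ that links nothing and is adjacent only to $z$. Suppose that this creates a circuit $\cC$. By \eqref{eq:circuit}, some group $Z'$ of $\cC$ is adjacent to at least $2|Z'|$ of its pieces. These pieces are dependent, so they are all of $\cC$, and $z\in Z'$. At most $|Z'|-1$ of them are pendants, so (2) applies to $\cC-p$.

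  Otherwise $\cA+p$ is independent. We then get a tree on $Z\cup\cA$ in which the pieces have degree at most two and every hub other than $z$ has a leaf attached. If $z$ has degree at least two, then (b) holds. If not, let $zx_1h_1$ be the path of the linkage at $z$, and let $x_2$ be another piece adjacent to $z$. Add the edge $zx_2$. If $x_2$ was in the linkage, then delete the other edge at $x_2$ on the resulting cycle. If $x_2$ was the leaf of a hub $h_2$, then delete $x_1h_1$. Now all hubs have degree at least two and (b) holds, unless we are in the second case and $Z=\{z,h_2\}$. But then $\{x_1,x_2\}$ satisfies (c).
\end{proof}

\section{A local search on path partitions}
This section takes place in $\hH$. To \emph{find a reduction} means to find an application of Rule~\ref{r:main} or~\ref{r:five}.

A path is \emph{good} if it has at least six vertices, or if it has at least three vertices and an end that is not a pendant. A \emph{token} is a live or dead piece. Two dead pieces are never adjacent, by Rule~\ref{r:small}. So two disjoint tokens joined by an edge form a good path, unless both are single vertices, in which case they form a token.

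\begin{definition}
  A \emph{blossom} is a cyclic sequence $B_0,\dots,B_{2m}$ of disjoint tokens, its \emph{petals}, where $m\ge1$, such that
  \begin{enumerate}[(1)]
  \item consecutive petals are joined by an edge and form a good path with it, and
  \item $B_0=ab$ is live, $B_1$ and $B_{2m}$ have two vertices each, and both are joined to $b$.
  \end{enumerate}
  The vertex $a$ is the \emph{tip} of the blossom.
\end{definition}

A \emph{cover} is a partition of $V(\hH)$ into good paths, blossoms, and tokens. Its \emph{defect} is the number of blossoms and tokens. A cover is \emph{better} than another if it has smaller defect, or the same defect and fewer tokens. To \emph{open} a blossom at a petal is to keep that petal as a token and pair the other petals into good paths; this preserves the defect. Note that a marked vertex on a path of a cover is next to its pendant, so it is never an end.

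\begin{lemma}\label{lem:token}
  Given a cover with a token, we can find a better cover or a reduction in polynomial time.
\end{lemma}
\begin{proof}
  The \emph{sides} of a vertex $v$ on a path are the two, possibly empty, subpaths left by deleting $v$. We grow a family of disjoint live and dead pieces, called \emph{arms}, and a set of vertices outside them, called hubs. One arm is a token of the cover, and we call it \emph{loose}. Every other arm is a side of a hub. There are two kinds of hubs. Each side of a \emph{strong} hub is an arm or a pendant. A \emph{weak} hub has exactly one arm, which is dead. Initially the given token is the only arm and there are no hubs.

  A \emph{placement} assigns all arms but one to adjacent hubs, so that each hub keeps its number of arms, no hub gets two dead arms, and no weak hub gets a live arm. Every placement gives a cover with the same defect and number of tokens. We maintain for every arm a placement in which it is loose.

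  \smallskip\noindent\emph{Growing.}
  Suppose that an arm $A$ has a neighbor $v$ in no arm, where $v$ is not a hub, or $v$ is weak and $A$ is live. Make $A$ loose. If $v$ is in a token or a blossom, then open the blossom at the petal of $v$ if there is one, and join $A$ to the token of $v$. This lowers the defect. Otherwise $v$ lies on a good path, with sides $L$ and $M$, where $|L|\le|M|$. We take the first applicable step.
  \begin{itemize}
  \item If $A$ is dead and some side is a dead piece, then make $v$ a weak hub with this side as its arm.
  \item If $L$ is empty, then $AvM$ is a good path, and the defect drops.
  \item If $|M|\ge3$, then $AvL$ and $M$ are good paths, and the defect drops.
  \item Otherwise, make $v$ a strong hub, with its non-pendant sides as arms.
  \end{itemize}
  Any other hub on this path is weak and lies, with its arm, in a side of at least three vertices. So the new arms are disjoint from the old arms and hubs. A new arm becomes loose when $A$ takes its place, and the old placements extend by leaving the new arms at $v$.

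  When the growth stops, every neighbor of an arm is a hub or lies in an arm, and no live arm is adjacent to a weak hub. Suppose that the arms are pairwise nonadjacent. If there are $s$ strong and $w$ weak hubs, then the arms and the pendants of the marked hubs form a scattered family of $2s+w+1$ pieces, and Lemma~\ref{lem:count}(1) applies.

  \smallskip\noindent\emph{Adjacent arms.}
  Suppose then that two arms $A,A'$ are adjacent, and fix a placement in which $A$ is loose. Draw an arc $B\to B'$ between arms if $B$ is adjacent to the hub of $B'$, unless $B$ is dead and this hub holds a dead arm other than $B'$. Let $\cB$ be the set of arms reachable from $A$. A hub adjacent to a live arm of $\cB$ holds only arms of $\cB$. Any other hub adjacent to $\cB$ holds at least one arm of $\cB$, and it cannot hold two in any placement. Hence every placement leaves an arm of $\cB$ loose, and so $A'\in\cB$.

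  Take a shortest path $A=A_0\to A_1\to\dots\to A_m=A'$, and let $T_j$ be the path containing $A_j$ with $A_j$ removed. If $A_0$ and $A_m$ are both single vertices, then we append $A_0$ to the path of $A_m$. So assume that $A_mA_0$ is a good path. If $|T_j|\le2$, then $T_j$ contains no $A_i$ with $i<j$: such an $A_i$ would be a single vertex held by the same hub, and $A_{i-1}\to A_j$ would be an arc. In this case $T_j$ is a token and $A_{j-1}T_j$ is a good path.

  If some $T_i$ has three or more vertices, then take the last such $i$. The paths of $A_i,\dots,A_m$ are distinct. We lower the defect by replacing them and $A_0$ with the good paths
  \[
  T_i,\quad A_iT_{i+1},\quad\dots,\quad A_{m-1}T_m,\quad A_mA_0 .
  \]
  Otherwise $A_0,T_1,A_1,\dots,T_m,A_m$ satisfies condition (1) of a blossom. If three consecutive petals and their two joining edges form a good path, then pairing up the others lowers the defect. So assume that this never happens. Then each two-vertex petal has both joining edges at the same vertex, and each one-vertex petal lies between two dead petals. Dead petals are not consecutive and the number of petals is odd, so some petal is live and has two vertices. Its two neighboring petals cannot be single vertices. Thus we have a blossom, and the number of tokens has dropped.
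\end{proof}

We next consider how to hang the paths. Let $U$ be the union of some good paths of a cover, and consider partitions of $U$ into good paths. The \emph{surplus} of a path $P$ is $|P|-3$. If an end $x$ of $P$ is joined to a vertex $v$ of $P'$ by an edge not on $P$, then we have an \emph{arc} from $P$ to $P'$, which \emph{leaves by} $x$ and \emph{enters at} $v$. We allow $P=P'$. Reachability and cycles refer to these arcs, and each path reaches itself.

\begin{definition}
  Let $P_1,\dots,P_q$, where $q\ge1$, be a directed cycle that enters $P_j$ at an interior vertex $v_j$ and leaves it by $x_j$. Write $P_j=L_jv_jM_j$ with $x_j\in M_j$. The \emph{rotation} along this cycle detaches each $M_j$ from $v_j$ and attaches it by the edge $x_jv_{j+1}$, with indices taken modulo $q$.
\end{definition}

After the rotation, the vertex of $M_j$ that was next to $v_j$ is an end, and it is not a pendant. So the new paths are good, and they again form a directed cycle, in the opposite direction. All old ends remain ends, except those $x_j$ with $|M_j|\ge2$.

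\begin{lemma}\label{lem:hang}
  Given $v_0\in U$, we can find in polynomial time either a reduction, or a partition of $U$ into good paths, no two of which have adjacent ends, and a path $P^*$ reachable from the path of $v_0$, such that
  \begin{enumerate}[(1)]
  \item an end of $P^*$ has a neighbor outside $U$, or
  \item the paths that reach $P^*$ have total surplus at least three.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A \emph{state} is a partition of $U$ into good paths, with a path $P^*$ reachable from the path of $v_0$. Its \emph{basin} is the union of the paths that reach $P^*$, and $\cK$ is the set of paths reachable from $P^*$. We compare states by the following criteria, in order: fewer paths, more vertices in the basin, larger surplus of $\cK$, and more four-vertex paths in $\cK$. Two paths with adjacent ends are always merged, which improves the state. When we rotate along a cycle of $\cK$, we take one of the new paths as $P^*$; the basin does not shrink.

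  The argument below inspects polynomially many states. If one of them is better than the current state, then we start again from it, and this happens polynomially often. We therefore assume that no inspected state is better or satisfies the lemma, and that no reduction is found, and we derive a contradiction. The current state and those obtained by rotations have two properties.
  \begin{itemize}
  \item[(P1)] The basin has surplus at most two. It contains $\cK$ and all neighbors of the ends of paths in $\cK$. In particular, $\cK$ is strongly connected.
  \item[(P2)] No end of a path in $\cK$ is adjacent to an end of any path.
  \end{itemize}
  If (P1) fails, then a suitable choice of $P^*$ in $\cK$ satisfies the lemma or enlarges the basin. For (P2), it remains to consider a path $P\in\cK$ whose own ends are adjacent. Any vertex of $P$ can then be made an end. If another path has an arc into $P$, then the two can be merged. Otherwise $P$ is the whole basin. By Rule~\ref{r:small}, one of its vertices has a neighbor outside $P$, and making that vertex an end violates (P1).

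  Call a path \emph{short} if it has three vertices and \emph{long} otherwise. For vertices $u,t$ on long paths, write $u\To t$ if $ut$ is an edge on no path, or if there is a \emph{chain} of distinct short paths in which $u$ is adjacent to the first center, each path has an arc to the next, and an end of the last is adjacent to $t$. If chains for $u\To t$ and $u'\To t'$ share a path, then $u\To t'$.

  A \emph{port} is an end of a long path of $\cK$, or a vertex that becomes an end by one rotation in $\cK$. For a set $W$ of ports, let $Y(W)$ be the centers and $X(W)$ the ends of the short paths that can be reached from $W$ through short paths. Each such path belongs to $\cK$ before or after the relevant rotation. So (P1) and (P2) show that $X(W)$ is independent, that it is adjacent to no port, and that all neighbors of $W\cup X(W)$ lie in the basin. Moreover, any long path containing such a neighbor is in $\cK$. This is clear if $\cK$ has surplus two, and if $\cK$ has surplus one, then the rotation would otherwise improve the third criterion.

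  Every short path has an end that is a live piece. Hence, by Lemma~\ref{lem:count}(2), each short path in $\cK$ or reached from a port reaches a long path. The same lemma gives:
  \begin{itemize}
  \item[(P3)] Let $x$ be an end of a long path of $\cK$, and let $t$ be next to it on the path. If all neighbors of $\{x\}\cup X(W)$ lie in $\{t\}\cup Y(W)$, then $x$ is a pendant and $Y(W)=\emptyset$.
  \end{itemize}
  There are three possibilities for the long paths of $\cK$.

  \medskip\noindent\textbf{Case 1: one long path $abcd$.}
  Let $a$ be an end that is not a pendant. By (P3), $a\To c$. Rotating along this cycle makes $b$ an end and keeps $d$ an end, so $b$ is a port and is not adjacent to $d$. For $W=\{a,b,d\}$, the pieces $ab$, $d$, and those of $X(W)$ are scattered, with hubs in $\{c\}\cup Y(W)$. Lemma~\ref{lem:count}(2) applies.

  \medskip\noindent\textbf{Case 2: one long path $abcde$.}
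  No short path of $\cK$ has an end adjacent to $c$. Otherwise a rotation along a cycle through this arc would create two four-vertex paths and improve the state.

  Suppose first that neither $a$ nor $e$ is adjacent to $c$, and let $a$ not be a pendant. By (P3), $a\To d$, so $c$ is a port. For $W=\{a,c,e\}$, the set $W\cup X(W)$ is independent, with neighbors in $\{b,d\}\cup Y(W)$. Lemma~\ref{lem:count}(2) applies.

  Now suppose that $a$ is adjacent to $c$. The path $bacde$ gives an equally good state, so $a$ and $b$ play symmetric roles. If neither $a\To d$ nor $b\To d$, then $Y(\{a,b\})=\emptyset$ and $N(\{a,b\})=\{c\}$, contrary to Rule~\ref{r:cut}. So let $a\To d$. Then $a,b,c$ are ports, and none is adjacent to $e$. Applying (P3) with $x=e$ gives $Y(\{a,b,c,e\})=\emptyset$. Thus $N(\{a,b,c\})=\{d\}$, again contrary to Rule~\ref{r:cut}.

  \medskip\noindent\textbf{Case 3: two long paths $Q=abcd$ and $Q'=a'b'c'd'$.}
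  Call $c$ \emph{exposable} if some directed cycle in $\cK$ leaves $Q$ by $d$ and enters it at $b$, and define this symmetrically for the other interior vertices. An exposable vertex is a port. The following claim holds in every inspected state whose basin has two four-vertex paths.

  \smallskip\noindent\emph{Claim. If $c$ is exposable, then $d$ is the only end adjacent to $c$.}

  \smallskip
  Suppose that another end is adjacent to $c$. By (P2), it must cease to be an end in every rotation that exposes $c$. So this end is unique, we may call it $d'$, and every cycle leaving $Q$ by $d$ and entering it at $b$ enters $Q'$ at $b'$ and leaves it by $d'$. Fix one such cycle. We have $d\To b'$ and $d'\To b$, but not $d\To b$.

  We cannot have $d\To c'$: together with $d'\To b$, it would give either a forbidden cycle or, if the chains meet, $d\To b$. In the same way, $d\To b'$ excludes $a'\To b$. Nor can $a'\To c'$ hold, since that rotation would make $b'$ an end adjacent to $d$ or to an end of a short path. So (P3) applies with $x=a'$ and $W=\{a',d\}$. It shows that $a'$ is a pendant, hence $b'$ is marked, and that $N(d)=\{c,b'\}$.

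  Rotating along the fixed cycle creates the path $a'b'dc$ and a four-vertex path ending in $d'c'$. In the new state, the reversed cycle makes $d'$ exposable, and $d'$ is adjacent to the end $c$. The two preceding paragraphs, applied to this state, show that $c'$ has degree two. Thus $N(c')=\{d',b'\}$.

  Return to the state before this rotation. Let $C$ be the path $dcd'c'$, which is unmarked, and let $W=\{a,c,d'\}$. All neighbors of $C$, of $a$, and of $X(W)$ lie in $Z=\{b,b'\}\cup Y(W)$.

  If $a$ is a pendant, then $b$ is marked. By Lemma~\ref{lem:count}(3), applied to $\{a,a'\}\cup X(W)$, all of $Y(W)$ is marked too. So $X(W)$ has exactly $|Z|-2$ vertices that are not pendants. Following shortest routes from their paths to $\{b,b'\}$ gives a linkage that uses all of them, and Rule~\ref{r:five} applies.

  If $a$ is not a pendant, then $a\To b'$ by (P3). With the edge $d'c$, this gives a cycle that exposes $b$. Now (P3) with $x=a'$ gives $Y(\{a,b,c,d'\})=\emptyset$. So $b'$ is the only neighbor of the six-vertex set $C\cup\{a,b\}$, contrary to Rule~\ref{r:cut}. This proves the claim.

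  \smallskip
  We can label $Q$ so that $c$ is exposable or $d$ is a pendant, and so that $d$ is the only end in $\cK$ adjacent to $c$. If $Q$ has an exposable vertex, this follows from the claim. If not, choose the labels so that $a\To t$ for some $t\in Q'$. Since $b$ is not exposable, every route that leaves by $a$ first returns to $Q$ at $b$, and hence so does every route from $Q'$. Since $c$ is not exposable, $d\To t$ is then possible only for $t=c$, and $d$ is a pendant by (P3). Thus all of $\cK$ is reached through $a$, and no end in $\cK$ other than $d$ is adjacent to $c$. We label $Q'$ in the same way.

  Let $X$ consist of $a$, $a'$, and the ends of the short paths of $\cK$. Let $Z$ consist of $b$, $b'$, and the centers of these paths. Then $N(X)\subseteq Z$ and $|X|=2|Z|-2$. By Lemma~\ref{lem:count}(3),
  \begin{equation}\label{eq:one}
    \text{if $a'$ is not a pendant, then it is the only neighbor of $b'$ in $X$,}
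  \end{equation}
  and likewise for $a$ and $b$. So $a\To b'$ and $a'\To b$ cannot both hold. As $\cK$ is strongly connected, we may assume by symmetry that $d\To b'$. Then $c$ is exposable. We must have $c\To c'$, since otherwise Lemma~\ref{lem:count}(2) applies to $X\cup X(\{c\})$ together with the piece $cd$. A chain for $c\To c'$ uses no path of $\cK$, so it survives rotations in $\cK$. Finally, $a'\To b$ or $d'\To b$.

  Suppose that $a'\To b$. By \eqref{eq:one}, $d$ is adjacent to $b'$. Rotating along the resulting cycle creates the path $d'c'b'dc$ and keeps $a'$ an end. A second rotation, along $c\To c'$, makes $b'$ an end adjacent to $a'$, contrary to (P2).

  Suppose that $d'\To b$. If the chains for $d\To b'$ and $d'\To b$ are disjoint, then one rotation makes both $c$ and $c'$ ends, and $c\To c'$ contradicts (P2). Otherwise follow the first chain until it meets the second, continue along the second to $b$, and rotate along this cycle, which avoids $Q'$. Afterwards an initial part of the second chain leads from $d'$ into the rotated cycle, and a final part of the first chain leads from that cycle to $b'$. So $c'$ is exposable in the new state. But $c'$ is adjacent to the end $c$ or to an end of a short path, contrary to the claim.
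\end{proof}

\begin{lemma}\label{lem:forest}
  Given a cover without tokens, we can find in polynomial time a better cover, a reduction, or a forest of $\hH$ in which at least $\frac23|\hH|$ vertices have degree two or more.
\end{lemma}
\begin{proof}
  We grow a set $R$, initially empty, and a forest on $R$ in which at most $|R|/3$ vertices have degree less than two. Let $U$ be the union of the good paths outside $R$.

  Suppose that Lemma~\ref{lem:hang} gives outcome (2), or outcome (1) with a neighbor in $R$. Let $p$ paths reach $P^*$. For each of them other than $P^*$, take the first arc of a shortest route to $P^*$. This joins them into a tree with at most $p+1$ leaves. In outcome (2), the tree has at least $3p+3$ vertices. In outcome (1), it has at least $3p$ vertices, and at most $p$ leaves remain after we add the edge to $R$. Either way we can \emph{absorb} these paths, and with them $v_0$, into $R$.

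  While the tip $a$ of some blossom has no neighbor in $R$, choose a neighbor $v_0$ of $a$ outside its petal $ab$. If $v_0\in U$, then apply Lemma~\ref{lem:hang}. Unless we find a reduction or absorb $v_0$, we obtain distinct paths $P_1,\dots,P_q$, where $q\ge0$, such that $v_{j-1}\in P_j$, an end $x_j$ of $P_j$ is adjacent to $v_j$, and $v_q$ lies in a petal $B$ of some blossom. We show that the defect can then be lowered.

  If $q\ge1$ and $B$ is live, then open its blossom at $B$ and append $B$ to $P_q$. If $v_0$ is an end of $P_1$, then do the same with $ab$ and $P_1$. In the remaining cases, $B\ne ab$ and each $v_{j-1}$ is interior to $P_j$. Open the blossom of $B$ at $B$. If $a$ is in a different blossom, then open that one at a petal other than $ab$. Now $a$ is an end of a four-vertex path $W$, and it suffices to eliminate the token $B$. If $q=0$, then $WB$ is a good path. Otherwise write $P_j=L_jv_{j-1}M_j$ with $x_j\in M_j$, and use the good paths
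  \[
  Wv_0L_1,\quad M_1v_1L_2,\quad\dots,\quad M_{q-1}v_{q-1}L_q,\quad M_qB .
  \]

  So we may assume that every tip has a neighbor in $R$. In each blossom, the petals $B_{2m},B_0,B_1$ form a tree on six vertices. Hung from $R$ by the tip, it has two leaves, so we add it to $R$. The other petals pair up into good paths, which we add to $U$. Now $R\cup U=V(\hH)$, and repeated use of Lemma~\ref{lem:hang} finds a reduction or absorbs all of $U$.
\end{proof}

\section{The kernelization algorithm}\label{sec:kernel}
The algorithm starts from $H=G$ with no marks. It exhausts Rules~\ref{r:small} and~\ref{r:cut}, takes the cover of $\hH$ by unmarked vertices and dead pieces, and improves this cover by Lemmas~\ref{lem:token} and~\ref{lem:forest}. Whenever it finds a reduction, it applies it and starts over with the reduced graph. Every rule lowers $|V(H)|+|E(H)|$, and a cover can be improved only $O(|H|^2)$ times. So in polynomial time we reach a marked graph $H$ without isolated vertices such that
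\begin{equation}\label{eq:final}
  \opt(H)\ge\tfrac23|\hH|,
\end{equation}
and $\opt(G)-\opt(H)$ is known. It remains to turn $H$ into a connected subgraph of $G$, which we do by undoing the mergers.

\begin{lemma}\label{lem:model}
  We can maintain disjoint connected subgraphs $J_v$ of $G$, for $v\in V(H)$, each with a set of \emph{terminals}, such that the following hold.
  \begin{enumerate}[(1)]
  \item For each edge $uv$ of $H$, some edge of $G$ joins terminals of $J_u$ and $J_v$.
  \item If $v$ is unmarked, then $J_v$ is the single terminal $v$, and each neighbor of $v$ in $G$ is a terminal of $J_u$ for a neighbor $u$ of $v$ in $H$.
  \item Each non-terminal of $J_v$ is a leaf of $J_v$ or has all its $G$-neighbors in $J_v$.
  \item If $v$ is marked, then we know an integer $c_v$ with $|J_v|\le2+\frac32c_v$ that has the following property. In any marked graph, replacing a non-isolated marked vertex by an unmarked copy of $J_v$, with its edges reattached to arbitrary terminals, raises $\opt$ by exactly $c_v$.
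  \end{enumerate}
\end{lemma}
\begin{proof}
  Every vertex that loses a neighbor by deletion is marked afterwards, so we need only define $J_v$ for new marked vertices. Suppose that $v$ becomes marked by Rule~\ref{r:cut}, or by Rule~\ref{r:main}(a) as a group of its own. Add to $J_v$, as a leaf, a neighbor in $G$ that represents a vertex of $C$ or $A_v$, respectively, and put $c_v=0$.

  Suppose that a group $Z$ with $|Z|\ge2$ is merged into $v$. Let $J_v$ consist of the graphs $J_z$ for $z\in Z$, the paths of the linkage within $Z$, and one leaf taken from $A_z$ for each unmarked $z\in Z$ for which $A_z$ is defined. In case (c), take both pieces with their four edges instead. The terminals are those of the graphs $J_z$. Properties (1)--(3) are preserved. Put
  \[
  c_v=\sum_{z\in Z\text{ marked}}c_z+\sum_A(|A|-1)+2(|Z|-1),
  \]
  where $A$ ranges over the $|Z|-1$ pieces of the linkage within $Z$. Count each new leaf, or the second piece in case (c), together with an unmarked hub. This gives
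  \[
  |J_v|\le2|Z|+\tfrac32\sum c_z+\sum_A|A|\le2+\tfrac32c_v .
  \]

  To verify (4), perform the replacement in two steps. First insert $Z$ with its marks, the pieces, and the new leaves. Removing these leaves and marking their neighbors does not change $\opt$, and then Rule~\ref{r:main}(b) or (c) reverses the step. By Lemma~\ref{lem:safe}, this step raises $\opt$ by the last two terms of $c_v$. Then replace each marked $z\in Z$ by $J_z$, which by induction adds $c_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If the final graph $H$ is empty, then we know $\opt(G)$. Otherwise let $G_0$ consist of the graphs $J_v$ and one edge of $G$ for each edge of $H$, and let $c=\sum c_v$. By Lemma~\ref{lem:model}(4) and \eqref{eq:final},
  \[
  \opt(G_0)=\opt(H)+c\ge\tfrac23\bigl(|\hH|+\tfrac32c\bigr)\ge\tfrac23|G_0| .
  \]
  Let $G'$ be a minimal connected subgraph of $G$ containing $G_0$. The new edges are bridges, and the new vertices are internal in every spanning tree. By Lemma~\ref{lem:model}(2) and (3), a new edge meets $G_0$ only at a non-terminal leaf or at a terminal of $J_v$ for a marked $v$.

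  For the vertices of $G_0$, a new edge has the same effect as a new neighbor of degree one. Giving such neighbors to marked vertices of $H$ does not change $\opt(H)$. So, by Lemma~\ref{lem:model}(4), giving them to the corresponding terminals does not change $\opt(G_0)$. Therefore $\opt(G')-\opt(G_0)$ is the number of new vertices plus the number of non-terminal leaves that meet a new edge. Hence we know $\opt(G)-\opt(G')$, and $\opt(G')\ge\frac23|G'|$.
\end{proof}

For Theorem~\ref{thm:kernel}, we may assume that $\opt(G)$ was not computed. Put $k'=k-(\opt(G)-\opt(G'))$. As $G'$ is a subgraph of $G$, we have $k'\le k$. If $k'\le\frac23|G'|$, then the answer is yes. Otherwise $(G',k')$ is an equivalent instance with fewer than $3k'/2$ vertices.

\section{Lower bounds}\label{sec:lower}
We use two results of Dell and Marx~\cite[Theorems 1.2 and 1.4]{dm}. Unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, there is no $\delta>0$ for which a polynomial-time algorithm compresses
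\begin{itemize}
\item perfect three-dimensional matching on $n$ elements to $O(n^{3-\delta})$ bits, or
\item the problem of partitioning an $n$-vertex graph into three-vertex paths to $O(n^{2-\delta})$ bits.
\end{itemize}
They are stated there for kernels. Being proved in the framework of Dell and van Melkebeek~\cite{dvm}, they hold for compression into instances of any fixed problem.

The first step is to apply a hypothetical kernel repeatedly, an idea also found in \cite{cfkx}. An \emph{$(r,c)$-graph} is a graph with a set of at most $r$ vertices, its \emph{core}, whose deletion leaves components of at most $c$ vertices. Every minor of an $(r,c)$-graph is an $(r,c)$-graph.

\begin{lemma}\label{lem:iterate}
  Let $c\in\{3,4\}$ and $0<\varepsilon<1$, and suppose that there is a kernel with $(\frac c{c-1}-\varepsilon)k$ vertices that is always a minor (respectively, a subgraph) of the input. Given $r$ and an instance on an $(r,c)$-graph, we can in polynomial time decide it or find an equivalent instance on a minor (respectively, a subgraph) with $O(r)$ vertices.
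\end{lemma}
\begin{proof}
  Consider a spanning tree of an $n$-vertex $(r,c)$-graph. There are at least $(n-r)/c$ components outside the core. Through each component that contains no leaf, the tree connects two core vertices, so there are at most $r$ such components. Hence $\opt\le(1-1/c)n+2r$. If $k$ exceeds this bound, or if the graph is disconnected, then we answer no. Otherwise the kernel has at most $(1-\varepsilon/2)n+3r$ vertices. This is less than $n$ as long as $n>6r/\varepsilon$, and we repeat.
\end{proof}

Both lower bounds use one construction. Let $A,B,D$ be disjoint sets with $|B|=|D|$. Suppose that we are given $m$ triples from $A\times B\times D$ and some pairs from $B\times D$, which together cover all elements. A \emph{solution} is a selection of triples and pairs that covers each element of $B\cup D$ exactly once and each element of $A$ at least once. It is \emph{exact} if it also covers each element of $A$ exactly once.

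Build a connected marked graph $H$ as follows. The marked vertices are $A\cup B$ and a new vertex $\rho$. Each $d\in D$ is an unmarked vertex, joined to $\rho$ by a path $dx_d\rho$. Each pair is an edge. For each triple $(a,b,d)$, add a new path $p_1p_2p_3p_4$ and the edges $ap_1$, $ap_4$, $bp_2$, $dp_3$. Put
\[
k=(|A|+|B|+1)+3m+|D|+(|A|+|D|).
\]

\begin{lemma}\label{lem:gadget}
  If there is an exact solution, then $\opt(H)\ge k$. If $\opt(H)\ge k$, then there is a solution.
\end{lemma}
\begin{proof}
  Given an exact solution, take all paths $dx_d\rho$, the selected pairs, the paths $ap_1p_2b$ and $ap_4p_3d$ of each selected triple, and the path $ap_1p_2p_3p_4$ of each other triple. This is a forest with $k$ internal vertices.

  Conversely, let $F$ be a forest with at least $k$ internal vertices. Call a triple \emph{full} if $p_1,\dots,p_4$ are all internal. Then $F$ contains both $ap_1p_2b$ and $ap_4p_3d$. The paths $ap_4p_3d$ of full triples and the paths $dx_d\rho$ contained in $F$ form a subdivided forest $T$ on $A\cup D\cup\{\rho\}$, so there are at most $|A|+|D|$ of them. Comparing with $k$, we see that $T$ is connected, every $d\in D$ is internal, and every triple that is not full has exactly three internal vertices.

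  Select the pairs in $F$ and the triples whose edge $dp_3$ is in $F$. They cover $D$ because its vertices are internal, and they cover $A$ because $T$ is connected. For each selected triple, $F$ contains $ap_1p_2b$. Indeed, if the triple is not full, then $T$ connects $a$ and $d$ without it. So $p_4$ is not internal, $p_1$ and $p_2$ are, and $p_2p_3$ is not in $F$. Thus each selected pair or triple connects its element of $B$ to $T$ by a path of its own. As $F$ is acyclic, no element of $B$ is covered twice. Since $|B|=|D|$, the selection is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  For (2), take an instance of perfect three-dimensional matching with $|A|=|B|=|D|=n$, and use no pairs. Every solution is exact, so $(\hH,k)$ is an equivalent instance. The graph $\hH$ is an $(O(n),4)$-graph. Lemma~\ref{lem:iterate} would compress it to $O(n)$ vertices, and hence to $O(n^2)$ bits.

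  For (1), let $\Gamma$ be an $n$-vertex graph. We use the standard cyclic switch for three-dimensional matching (cf.~\cite{dm}). For each $v\in V(\Gamma)$ and $i\in\mathbb Z_3$, create elements $a_v^i\in A$, $s_v^i,t_v^i\in B$, and $d_v^i\in D$, and the triples
  \[
  (a_v^i,s_v^i,d_v^i)\qquad\text{and}\qquad(a_v^i,t_v^i,d_v^{i+1}).
  \]
  Add to $D$ the vertices of $\Gamma$ and $2n$ dummy elements, so that $|B|=|D|=6n$. Pair $s_v^0$ with $v$, pair $s_v^1$ and $s_v^2$ with every neighbor of $v$, and pair every $t_v^i$ with every dummy.

  A solution uses exactly $3n$ triples, so it is exact. At each $v$, it uses either the three triples of the first kind or the three of the second kind. In the latter case, $s_v^0,s_v^1,s_v^2$ are paired with $v$ and two of its neighbors, and these three-vertex paths partition $\Gamma$. Conversely, given such a partition, use the second kind at its $n/3$ centers and the first kind elsewhere. This leaves exactly $2n$ elements $t_v^i$ for the dummies. So $\opt(H)\ge k$ if and only if $\Gamma$ has a partition into three-vertex paths.

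  Now replace the edge of each pair $(b,d)$ by a path $bxyd$, where $x$ is unmarked and $y$ is marked. Rule~\ref{r:main}(b) with $\cA=\{x\}$ reverses this, so each replacement raises $\opt$ by exactly two. After adding the pendants, we have an $(O(n),3)$-graph whose core spans $O(n)$ edges and whose other vertices have degree at most three. Any subgraph of it with $O(n)$ vertices has $O(n)$ edges. Lemma~\ref{lem:iterate} would therefore compress the instance to $O(n\log n)$ bits.
\end{proof}

\end{document}
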